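\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rd}{{\rm d}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bB}{{\bf B}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bC}{{\bf C}}
\newcommand{\bj}{{\bf j}}
\newcommand{\tB}{\widetilde{\bf B}}
\newcommand{\oB}{\overline{\bf B}}
\newcommand{\D}{{\cal D}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\bsigma}{\boldsymbol{\sigma}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{{\bf 1}}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\title{Magnetic Lieb-Thirring inequalities with optimal dependence
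on the strength and the regularity of the field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We estimate the sum of the negative eigenvalues of the three dimensional
Pauli operator with a non-homogeneous magnetic field $\bB$ and a potential
$-V$. The known bounds that are linear in the field strength, due to
Erd\H os and Solovej, need four or five derivatives. We show that one
integrable derivative is enough: the constant field inequality of Lieb,
Solovej and Yngvason holds for all fields once
$\|\nabla\bB\|_p\|V\|_{p'}$ is added to it, for any $1\le p\le\infty$.
In particular, the Dirac operator has at most $c\int|\nabla\bB|$ zero modes.
We also prove local estimates that contain both theorems of Erd\H os and
Solovej and give linear growth for every continuous field without zeros.
If zeros are allowed, no H\"older condition of order less than one gives
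linear growth. The $L^p$ maximal function of $\nabla\bB$ is an admissible
pointwise weight exactly when $p>2$.
\end{abstract}

\section{Introduction}

\subsection{The term linear in the potential}

Let $\bA\in L^3_{loc}(\bR^3,\bR^3)$, $\bB:=\nabla\times\bA$ and
$\bD:=-i\nabla+\bA$, and let $\bsigma$ be the vector of Pauli matrices.
The Dirac operator $\D:=\bsigma\cdot\bD$ is essentially self-adjoint on
$C_0^\infty(\bR^3,\bC^2)$, by the Kato-Rellich theorem and a cutoff argument.
We study the negative eigenvalues $e_j(H)$ of the Pauli operator
\[
  H:=\D^2-V=\bD^2+\bsigma\cdot\bB-V,\qquad V\ge0 .
\]
A repulsive part of the potential would only raise them. The sum
$\sum_j|e_j(H)|$ is understood as the supremum of
$\sum_j(\int V|u_j|^2-\|\D u_j\|^2)$ over finite orthonormal families
in $C_0^\infty$.

For a constant field Lieb, Solovej and Yngvason \cite{LSY} proved
\begin{equation}\label{eq:MLT}
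  \sum_j|e_j(H)|\le c\Big(\int V^{5/2}+\int|\bB|V^{3/2}+\int\Gamma V\Big)
\end{equation}
with $\Gamma=0$. For a general field a term linear in $V$ is unavoidable,
because $\D$ may have a kernel \cite{LY}. The weight $\Gamma$ must then
dominate the density of zero modes $n(x):=\sum_j|u_j(x)|^2$, where $\{u_j\}$
is an orthonormal basis of $\Ker\D$. One wants $\Gamma$ to grow only
linearly when $\bB$ is replaced by $t\bB$, $t\to\infty$, and one wants to
assume as little as possible about $\bB$.

The simplest quantity that is linear in the field and has the dimension of a
density is $|\nabla\bB|$. We show that (\ref{eq:MLT}) is false with
$\Gamma=|\nabla\bB|$, but that it becomes true if the two factors in the last
integral are replaced by their decreasing rearrangements
(Theorem \ref{thm:main}). We also give explicit local weights for which
(\ref{eq:MLT}) holds as it stands (Theorem \ref{thm:local}), and examples
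showing that the regularity assumptions are sharp (Theorem \ref{thm:sharp}).

\subsection{Short account of earlier results}

Non-homogeneous fields were first treated by Erd\H os \cite{E}. For fields
of variable direction the bounds in \cite{E,LLS,Sob,BFFGS,Sh} grow as
$t^{3/2}$. So does the estimate $\dim\Ker\D\le c\int|\bB|^{3/2}$, which comes
from the Cwikel-Lieb-Rozenblum inequality (see \cite{BE}). Bugliaro,
Fefferman and Graf \cite{BFG} reached $t^{17/12}$ for $\bB\in H^1_{loc}$.
Erd\H os and Solovej \cite{ES1} reached $t^{5/4}$ for smoother fields and
$V\in W^{1,1}$.

Linear growth was obtained by the same two authors in \cite{ES3,ES4}. Let
$Q(x,r)$ be the open ball with center $x$ and radius $r$. In
\cite[Theorem 2.1]{ES4} the field has no zeros, and $L>0$ must satisfy
$L^{-1}\ge\sum_{\gamma=1}^5\|\nabla^\gamma(\bB/|\bB|)\|_\infty^{1/\gamma}$.
The result is (\ref{eq:MLT}) with $B_L^*$ in place of $|\bB|$ and with
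\begin{equation}\label{eq:ES4}
  \Gamma=L^{-1}(B_L^*+L^{-2}),\qquad
  B_L^*(x):=\sup_{Q(x,L)}|\bB|+L\sup_{Q(x,L)}|\nabla\bB| .
\end{equation}
The much longer paper \cite{ES3} gives a local result. For $\bB\in C^4$ it
proves (\ref{eq:MLT}) with
\begin{equation}\label{eq:ES3}
  \Gamma=L_c^{-1}(|\bB|+L_c^{-2}),
\end{equation}
where $L_c(x)$ is the supremum of those $L$ for which, on $Q(x,L)$, either
$\sup|\bB|\le L^{-2}$, or $L^\gamma\sup|\nabla^\gamma\bB|\le\inf|\bB|$ for
$\gamma=1,\dots,4$. To our knowledge these two estimates have not been
improved since. Related later work concerns the two dimensional operator
\cite{FK}, criteria for the existence of a zero mode \cite{FL}, and zero
modes of special fields \cite{El}.

\section{Lieb-Thirring inequality with an integrable gradient}

We write $f^*$ for the decreasing rearrangement of $|f|$ on $(0,\infty)$, so
that $\int_0^sf^*=\sup_{|S|=s}\int_S|f|$.

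\begin{theorem}[Lieb-Thirring inequality with one derivative]\label{thm:main}
Let $\bB\in W^{1,1}_{loc}$, let $0<L\le\infty$, and let $\Omega$ be the
$L$-neighborhood of the support of $V$. Then
\begin{align}
  \sum_j|e_j(H)|\le{}& c\int\Big(V^{5/2}+|\bB|V^{3/2}
      +L^{-1}(|\bB|+L^{-2})V\Big)\notag\\
  &+c\int_0^\infty\big(\one_\Omega|\nabla\bB|\big)^*(s)\,V^*(s)\,\rd s
  \label{eq:main}
\end{align}
with a universal constant $c$. In particular, taking $L=\infty$, we have for
$1\le p\le\infty$ and $1/p+1/p'=1$
\begin{equation}\label{eq:mainp}
  \sum_j|e_j(H)|\le c\Big(\int V^{5/2}+\int|\bB|V^{3/2}
    +\|\nabla\bB\|_p\|V\|_{p'}\Big).
\end{equation}
\end{theorem}

For bounded, compactly supported $V$ we have
$\e\int nV\le\sum_j|e_j(\D^2-\e V)|$. Letting $\e\to0$ in (\ref{eq:mainp})
we obtain the following.

\begin{corollary}[Number of zero modes]\label{cor:zero}
For $1\le p\le\infty$ we have $\|n\|_p\le c\|\nabla\bB\|_p$. In particular
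\[
  \dim\Ker\D\le c\int_{\bR^3}|\nabla\bB| .
\]
\end{corollary}

{\it Remarks.} (i) The first power of the field cannot be lowered. In
\cite{ES2} there are smooth fields with $\nabla\bB\in L^1$ such that $t\bB$
has of order $t$ zero modes along a sequence $t\to\infty$.

(ii) If $V$ is bounded and compactly supported, then (\ref{eq:main}) with
$L=1$ is $O(t)$ for every $\bB\in W^{1,1}_{loc}$. The behaviour of the field
far from the potential plays no role.

\medskip
{\it Convention.} Constants $c$ may differ at each occurrence. They are
universal, except that they depend on $p$ wherever $p>2$ is assumed. The mean
of $f$ over $Q(x,r)$ is $\langle f\rangle_{x,r}$. We fix a smooth function
$\theta:[0,\infty)\to[0,1]$ that equals $1$ on $[0,\frac12]$ and $0$ on
$[1,\infty)$.

\section{Lieb-Thirring inequalities with a pointwise weight}

\begin{definition}[Local weights]
For $\bB\in L^\infty_{loc}$ the {\bf oscillation lengthscale} is
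\[
  L_o(x):=\sup\Big\{L>0\,:\,|\bB(y)-\bB(x)|\le\tfrac14|\bB(x)|+L^{-2}
  \ \text{for a.e. }y\in Q(x,L)\Big\},
\]
and $\Gamma_o:=L_o^{-1}(|\bB|+L_o^{-2})$. For $\bB\in W^{1,p}_{loc}$,
$1\le p<\infty$, we set
\begin{align*}
  M_{p,R}(x)&:=\sup_{0<r\le R}\langle|\nabla\bB|^p\rangle_{x,r}^{1/p},
  \qquad M_p:=\sup_{R>0}M_{p,R},\\
  \Gamma_p(x)&:=\inf_{R>0}\big\{R^{-1}(|\bB(x)|+R^{-2})+M_{p,R}(x)\big\}
  \le M_p(x).
\end{align*}
\end{definition}

For $k>0$ let $\Pi_k$ be the spectral projection of $\D$ onto $[-k,k]$. Its
density is $\rho_k(x):=\sum_i|\psi_i(x)|^2$, where $\{\psi_i\}$ is an
orthonormal basis of $\Ran\Pi_k$.

\begin{theorem}[Local Lieb-Thirring inequality and density of states]
\label{thm:local}
Let either $\bB\in L^\infty_{loc}$ and $\Gamma=\Gamma_o$, or
$\bB\in W^{1,p}_{loc}$ with $p>2$ and $\Gamma=\Gamma_p$. Then (\ref{eq:MLT})
holds. Moreover, for every $k>0$ and almost every $x$,
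\begin{equation}\label{eq:dens}
  \rho_k(x)\le c\big(k^3+k|\bB(x)|+\Gamma(x)\big),
\end{equation}
and therefore $n\le c\,\Gamma$.
\end{theorem}

{\it Remarks.} (i) For every $L>0$ the weight (\ref{eq:ES4}) is at least
$\Gamma_3$. Hence the inequality of \cite{ES4} holds for all $L$, with no
assumption on the direction or on the zeros of the field. Also
$L_o\ge L_c/4$, for which only the case $\gamma=1$ in the definition of $L_c$
is needed. Hence the result (\ref{eq:ES3}) of \cite{ES3} is contained as well.

(ii) If $\bB$ is continuous and has no zero on a compact set, then on that
set the lengthscale $L_o$ of $t\bB$ is bounded below uniformly in $t$. Thus
linear growth needs no differentiability away from the zeros of the field.

(iii) Suppose $|\bB(x)-\bB(y)|\le t|x-y|^\alpha$ with $0<\alpha\le1$. Then
$L_o\ge\max\{(|\bB|/4t)^{1/\alpha},t^{-1/(2+\alpha)}\}$, and so
\begin{equation}\label{eq:holder}
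  \Gamma_o\le5\,t^{3/(2+\alpha)} .
\end{equation}

(iv) We do not try to find good constants. Like \cite{ES3,ES4}, our theorems
do not recover the bounds of \cite{E,Sob} for fields of constant direction,
which have no term linear in $V$.

\begin{theorem}[Optimality]\label{thm:sharp}
(a) For $1\le p\le2$ there is no constant $c$ such that (\ref{eq:MLT}) holds
with $\Gamma=M_p$ for all smooth fields. In particular it fails with
$\Gamma=|\nabla\bB|$.

(b) Let $0<\alpha<1$ and $V=\one_{Q(0,1)}$. There is a compactly supported
$\bA\in C^1$ with $\bB\in C^\alpha$ such that, along a sequence $t\to\infty$,
the Pauli operator $H_t$ with vector potential $t\bA$ satisfies
$\sum_j|e_j(H_t)|\ge t^{3/(2+\alpha)-o(1)}$.
\end{theorem}

By (b), the exponent in (\ref{eq:holder}) is sharp, and the full derivative in
Theorem \ref{thm:main} is needed for linear growth.

\medskip
We now describe the mechanism behind the proofs. Local elliptic estimates in a
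field of strength $b$ bound the density by $b^{3/2}$. To gain a factor
$b^{-1/2}$ one has to show that low lying states are spread out along the
field, as is stressed in \cite{ES4}. There this is done by bounding the
derivative along the field lines, which forces one to differentiate their
direction. We use the current $\bj[\psi]:=\psi^*\bsigma\psi$ instead. It is
almost conserved:
\begin{equation}\label{eq:current}
  |\mbox{div}\,\bj[\psi]|=2\,|\mbox{Im}\,\psi^*\D\psi|\le2|\psi||\D\psi| .
\end{equation}
If $\bB$ stays near a fixed vector $b\nu$, $|\nu|=1$, then the spin of a low
lying state is on average nearly opposite to $\nu$. The flux of $\bj$ through
a plane orthogonal to $\nu$ therefore measures the mass near that plane, and
by (\ref{eq:current}) this mass cannot concentrate. No derivative of $\bB$
enters.

That the lowest Landau level of $\D$ moves in one direction only is familiar
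in physics \cite{NN}. Our argument is a positive commutator estimate of the
kind used for quantum Hall edge states \cite{FGW}; for Dirac operators with
fields of constant direction see \cite{RT}. The conservation of $\bj$ for
zero modes was already used in \cite{LY}.

\section{Organization of the proofs}

Both upper bounds are consequences of density estimates for smooth fields.

\begin{proposition}\label{prop:point}
Let $\bA$ be smooth, $x\in\bR^3$ and $L>0$.

(a) If $|\bB-\bB_0|\le\frac14|\bB_0|+L^{-2}$ on $Q(x,L)$ for some vector
$\bB_0$, then $\rho_{1/L}(x)\le cL^{-1}(|\bB_0|+L^{-2})$.

(b) If $p>2$, then
$\rho_{1/L}(x)\le cL^{-1}(|\bB(x)|+L^{-2})+cM_{p,L}(x)$.
\end{proposition}

\begin{proposition}\label{prop:int}
Let $\bA$ be smooth, $k>0$, and let $\Omega$ be the $k^{-1}$-neighborhood of a
bounded measurable set $S$. Then
\begin{equation}\label{eq:int}
  \int_S\rho_k\le c\int_S(k^3+k|\bB|)
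    +c\int_0^{|S|}\big(\one_\Omega|\nabla\bB|\big)^* .
\end{equation}
\end{proposition}

Smoothness is removed with the next lemma, which is proved in the Appendix.

\begin{lemma}\label{lemma:smooth}
Let $\bA_\e$ be the standard mollification of $\bA$ on scale $\e$, and let
$\bB_\e$, $\rho^\e_k$ be its field and densities. For each $k>0$ there is a
sequence $\e\to0$ along which $\rho_k\le\liminf\rho^\e_{2k}$ almost everywhere.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:local}]
For small $\e$, Proposition \ref{prop:point}(a) applies to $\bA_\e$ with
$\bB_0=\bB(x)$ and $L=\frac12\min\{k^{-1},L_o(x)\}$. This gives
(\ref{eq:dens}) for $\Gamma_o$. For $\Gamma_p$ we use part (b) with
$L=\frac12\min\{k^{-1},R\}$. Here $\bB_\e\to\bB$ almost everywhere, and for
$\e,r\le R/2$ we have $\langle|\nabla\bB_\e|^p\rangle_{x,r}\le
c\langle|\nabla\bB|^p\rangle_{x,2\max\{r,\e\}}\le cM_{p,R}(x)^p$.

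Next apply (\ref{eq:int}) to $\bA_\e$ and $2k$. For small $\e$, on the
$(2k)^{-1}$-neighborhood of $S$ the function $|\nabla\bB_\e|$ is at most the
mollification of $\one_\Omega|\nabla\bB|$, and mollification does not increase
$\int_0^sf^*$. By Fatou's lemma (\ref{eq:int}) holds for every
$\bB\in W^{1,1}_{loc}$. It extends to unbounded $S$ by monotone convergence.

We pass to eigenvalues by the method of Rumin \cite{Ru}. Let $\{u_j\}$ be a
finite orthonormal family in $C_0^\infty$ and $\varrho:=\sum_j|u_j|^2$.
Bessel's inequality gives $\sum_j|\Pi_ku_j|^2\le\rho_k$, so
$\sum_j|(1-\Pi_k)u_j|^2\ge\frac12\varrho-\rho_k$. Hence
\[
  \sum_j\|\D u_j\|^2=\int_0^\infty\sum_j\|(1-\Pi_{\sqrt E})u_j\|^2\rd E
  \ge\int_0^\infty\!\!\int_{\{2V>E\}}\big(\tfrac12\varrho-\rho_{\sqrt E}\big)
  \rd x\,\rd E .
\]
The term with $\varrho$ equals $\int V\varrho$, and therefore
\[
  \sum_j|e_j(H)|\le\int_0^\infty\!\!\int_{\{2V>E\}}\rho_{\sqrt E}\,\rd x\,\rd E .
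\]
Inserting (\ref{eq:dens}) gives (\ref{eq:MLT}). Inserting (\ref{eq:int}) with
$S=\{2V>E\}$ and $k=\max\{\sqrt E,L^{-1}\}$ gives (\ref{eq:main}), because
$\rho_k$ increases with $k$ and
$\int_0^\infty\rd E\int_0^{|\{2V>E\}|}f^*=2\int_0^\infty f^*V^*$.
\end{proof}

Section \ref{sec:slab} contains the basic estimate, and
Proposition \ref{prop:point} is derived from it in Section \ref{sec:point}.
Section \ref{sec:ball} proves a version of Proposition \ref{prop:int} on one
ball, and Section \ref{sec:cover} adds up the balls. The examples are
constructed in Section \ref{sec:ex}.

\section{Analysis of fields close to a constant vector}\label{sec:slab}

In Sections \ref{sec:slab}--\ref{sec:cover} the vector potential is smooth, so
the elements of $\Ran\Pi_k$ are smooth. On a ball $Q$ of radius $r$ we use the
Kato norm
\[
  \|F\|_{K(Q)}:=\sup_{z\in\bR^3}\int_Q\frac{|F(w)|}{|w-z|}\,\rd w .
\]
Note that $\|1\|_{K(Q)}=2\pi r^2$ and $\|F\|_{K(Q)}\le cr^{1/2}\|F\|_{L^2(Q)}$.
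The following facts are standard; proofs are included in the Appendix.

\begin{lemma}\label{lemma:kato}
Let $Q=Q(y,r)$.

(a) For real $u\in H^1_{loc}$ we have $\int_Q|F|u^2\le
c\|F\|_{K(Q)}\int_{Q(y,2r)}(|\nabla u|^2+r^{-2}u^2)$.

(b) If $\|\bB\|_{K(Q)}\le1$ and $\psi\in\Ran\Pi_k$, then
$|\psi(y)|^2\le cr^{-3}\int_Q|\psi|^2+crk^4\|\psi\|^2$.
\end{lemma}

\begin{lemma}[Mass in a transversal slab]\label{lemma:slab}
There is a universal $\e_0\in(0,1)$ with the following property. Let $a>0$,
$0<h\le\infty$, $x_0\in\bR^3$, $|\nu|=1$, and put $t(x):=(x-x_0)\cdot\nu/a$.
Let $\phi$ be a Lipschitz spinor with compact support. Suppose that
\[
  |\bB-a^{-2}\nu|\le\tfrac14a^{-2}+F\qquad\text{on }\{\phi\ne0,\ |t|<h\},
\]
where $F\ge0$ and $\|F\|_{K(Q(y,a))}\le\e_0$ for all $y$. Then
\begin{equation}\label{eq:slab}
  a^{-1}\int_{\{|t|\le1\}}|\phi|^2\le
  c\int\Big(|\phi||\D\phi|+a|\D\phi|^2+a^{-1}e^{-h/4}|\phi|^2\Big).
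\end{equation}
\end{lemma}

\begin{proof}
By scaling and a rigid motion we can take $a=1$ and $t=x_3$. We can assume
$h\ge2$, since otherwise the last term suffices. Let
$\zeta:=(e^{-|x_3|/8}-e^{-h/8})_+$ and $\xi:=\zeta\phi$. The Lichnerowicz
formula reads
\[
  \|\D\xi\|^2=\|\bD\xi\|^2+\int\bB\cdot\bj[\xi].
\]
We have two lower bounds on $\|\bD\xi\|^2$. One is $\int B_3|\xi|^2$, which
follows from $\|(D_1-iD_2)\xi\|^2\ge0$. The other is the diamagnetic bound
$\|\nabla|\xi|\|^2$. We combine them with weights $\frac78$ and $\frac18$ and
use $|\bj[\xi]|\le|\xi|^2$:
\[
  \|\D\xi\|^2\ge\big(\tfrac78\cdot\tfrac34-\tfrac14\big)\|\xi\|^2
  +\tfrac18\|\nabla|\xi|\|^2-2\int F|\xi|^2+\int j_3[\xi].
\]
By Lemma \ref{lemma:kato}(a), summed over unit balls,
$\int F|\xi|^2\le c\e_0(\|\nabla|\xi|\|^2+\|\xi\|^2)$. For small $\e_0$ we get
\begin{equation}\label{eq:mourre}
  \tfrac14\|\xi\|^2\le\|\D\xi\|^2-\int\zeta^2j_3[\phi].
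\end{equation}
Since $|\zeta'|\le(\zeta+e^{-h/8})/8$, we have
\[
  \|\D\xi\|^2\le2\|\D\phi\|^2+\tfrac1{16}\|\xi\|^2
  +\tfrac1{16}e^{-h/4}\|\phi\|^2 .
\]
The primitive $\int_0^{x_3}\zeta^2$ is bounded by $4$ in modulus. After an
integration by parts, (\ref{eq:current}) shows that the last term of
(\ref{eq:mourre}) is at most $8\int|\phi||\D\phi|$. Finally
$\zeta\ge e^{-1/8}-e^{-1/4}$ for $|x_3|\le1$, and (\ref{eq:slab}) follows.
\end{proof}

\section{Proof of the pointwise estimates}\label{sec:point}

We prove Proposition \ref{prop:point} at $x=0$. Spinors have two components,
so $\rho_{1/L}(0)\le2\sup|\psi(0)|^2$, where $\psi$ runs over the unit vectors
of $\Ran\Pi_{1/L}$.

\medskip
{\it Proof of (a).} Let $b:=|\bB_0|$ and $r_0:=c_1(b+L^{-2})^{-1/2}$. If
$c_1\le1$ is a small constant, then $\|\bB\|_{K(Q(0,r_0))}\le1$, and
Lemma \ref{lemma:kato}(b) gives
\begin{equation}\label{eq:sup0}
  |\psi(0)|^2\le cr_0^{-3}\int_{Q(0,r_0)}|\psi|^2+cL^{-3}.
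\end{equation}
This proves the claim if $bL^2\le2\pi/\e_0$. Otherwise let
$a:=b^{-1/2}\le L/2$ and $\phi:=\theta(|x|/L)\psi$, so that
$\|\D\phi\|\le c/L$. Lemma \ref{lemma:slab} with $\nu=\bB_0/b$, $F=L^{-2}$ and
$h=\infty$ yields
\begin{equation}\label{eq:gain}
  \int_{Q(0,a)}|\psi|^2\le ca/L .
\end{equation}
Now (\ref{eq:sup0}) gives $|\psi(0)|^2\le cb/L$. \qed

\medskip
{\it Proof of (b).} Let $\bB_0:=\bB(0)$, $b:=|\bB_0|$, $g:=M_{p,L}(0)$, and let
$\e=\e(p)$ be small. Let $L'$ be the largest number in $(0,L/2]$ with
$gL'\le\e(b+L'^{-2})$. Either $L'=L/2$ or $(b+L'^{-2})/L'=g/\e$. It is
therefore enough to show $\rho_{1/L'}(0)\le c(b+L'^{-2})/L'$, and we write $L$
for $L'$ from now on. Poincar\'e's inequality on dyadic balls gives
\begin{equation}\label{eq:poin}
  \langle|\bB-\bB_0|^2\rangle_{0,r}^{1/2}\le cgr,\qquad r\le2L .
\end{equation}
Hence (\ref{eq:sup0}) holds again, and it remains to prove (\ref{eq:gain})
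when $bL^2\ge4$. We scale so that $b=1$. Then $L\ge2$ and $gL\le2\e$.

We look for a slab that avoids the places where the field is far from $\bB_0$.
Since $p>2$, we can fix $\gamma\in(0,1)$ with $\gamma>3-p$. The mean of
$|x\cdot\nu|^{-\gamma}$ over the unit vectors with $|\nu-\bB_0|\le\frac14$ is
at most $c|x|^{-\gamma}$. So one of these vectors satisfies
\[
  \int_{Q(0,2L)}\frac{|\nabla\bB|^p}{|x\cdot\nu|^\gamma}
  \le c\int_{Q(0,2L)}\frac{|\nabla\bB|^p}{|x|^\gamma}\le cg^pL^{3-\gamma}.
\]
Let $h:=4\log L$ and $\Sigma:=\{y:|y|<L,\ |y\cdot\nu|<h\}$. If $y\in\Sigma$ and
$1\le r\le L$, then $|x\cdot\nu|\le h+r\le5r\log(eL/r)$ on $Q(y,r)$. Thus
\[
  r\,\langle|\nabla\bB|^p\rangle_{y,r}^{1/p}
  \le cgL\,(r/L)^{(p-3+\gamma)/p}\log(eL/r).
\]
The sum of the right side over the dyadic $r\in[1,L]$ is at most $cgL$.
Poincar\'e's inequality on these balls and (\ref{eq:poin}) with $r=2L$ give
$\|\bB-\bB_0\|_{L^2(Q(y,1))}\le cgL\le c\e$ for all $y\in\Sigma$. Hence
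$F:=\one_\Sigma|\bB-\bB_0|$ has Kato norm at most $c\e\le\e_0$ on every unit
ball. Lemma \ref{lemma:slab} applies to $\phi=\theta(|x|/L)\psi$, and it gives
(\ref{eq:gain}) because $e^{-h/4}=1/L$. \qed

\section{Proof of the integral estimate on a ball}\label{sec:ball}

In the next statement the comparison field $\tB$ need not be divergence free.

\begin{proposition}\label{prop:ball}
Let $\tB$ be a Lipschitz vectorfield on $Q(x_0,4R)$ with
$|\bB-\tB|\le\frac1{16}|\tB|+R^{-2}$ there. Then for every measurable
$S\subset Q(x_0,R)$
\[
  \int_S\rho_{1/R}\le c\int_S(R^{-3}+R^{-1}|\bB|)
  +c\int_{Q(x_0,4R)}|\nabla\tB| .
\]
\end{proposition}

We take $x_0=0$ and $R=1$, and write $Q_r:=Q(0,r)$, $f:=|\nabla\tB|$ and
$N:=\int_{Q_4}f$. Let $\Lambda:=10^4$, and let $\delta$ be a small universal
constant. In expressions of the form $c\delta$ the constant $c$ does not depend
on $\delta$. We will use the potential estimate \cite[Lemma 7.16]{GT}: for
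Lipschitz $v$ and $y\in Q(x,r)$,
\begin{equation}\label{eq:pot}
  |v(y)-\langle v\rangle_{x,r}|\le
  c\int_{Q(x,r)}\frac{|\nabla v(w)|}{|y-w|^2}\,\rd w .
\end{equation}

\subsection{Exceptional points and the averaged field}

Consider the balls $Q\subset Q_4$ with $\int_Qf\ge\delta$. Their radii are
bounded below, since $f$ is bounded. We select balls one at a time. Among those
disjoint from all earlier choices we take one whose radius is at most twice the
infimum of their radii. The process stops, and the set $Z$ of selected centers,
which may be empty, satisfies
\begin{equation}\label{eq:Z}
  \#Z\le N/\delta .
\end{equation}
Every ball $Q(x,r)$ of the family meets a selected ball of radius at most $2r$,
so $\dist(x,Z)<3r$. With $\ell(x):=\min\{1,\dist(x,Z)\}$ we conclude that
\begin{equation}\label{eq:small}
  \int_{Q(x,\ell(x)/3)}f<\delta,\qquad x\in Q_3 .
\end{equation}

On $Q_3$ let $\oB(x)$ be the mean of $\tB(x+\ell(x)w/10)$ over $|w|<1$. This is
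a Lipschitz function, and
$|\nabla\oB(x)|\le c\langle f\rangle_{x,\ell(x)/10}$. The function $\ell$ is
$1$-Lipschitz, so Fubini's theorem and (\ref{eq:small}) give
\begin{equation}\label{eq:gradbar}
  \int_{Q_3}|\nabla\oB|\le cN,\qquad|\nabla\oB|\le c\delta\ell^{-3}.
\end{equation}
Let $F:=|\tB-\oB|$. By the assumption on $\tB$,
\begin{equation}\label{eq:BF}
  |\bB-\oB|\le\tfrac1{16}|\oB|+1+2F .
\end{equation}
For $x\in Q_2\setminus Z$ and $Q^x:=Q(x,\ell(x)/4)$ we claim that
\begin{equation}\label{eq:F}
  \sup_{Q^x}|\oB-\oB(x)|\le c\delta\ell(x)^{-2},\qquad
  \|F\|_{K(Q^x)}\le c\delta .
\end{equation}
The first bound follows from (\ref{eq:gradbar}). For the second we use Hardy's
inequality $\int|v(w)||w-z|^{-1}\rd w\le\frac12\int|\nabla v|$. We take for $v$
the product of $|\tB-\oB(x)|$ and a cutoff that equals one on $Q^x$ and vanishes
outside $Q(x,\ell(x)/3)$. By Poincar\'e's inequality and (\ref{eq:small}) we
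have $\int|\nabla v|\le c\delta$. The first bound then allows us to replace
$\oB(x)$ by $\oB$.

We define the dimensionless field strength and the local lengthscale by
\[
  s:=\ell^2|\oB|,\qquad\lambda:=(\ell^{-2}+|\oB|)^{-1/2}.
\]
By (\ref{eq:gradbar}), $|\nabla s|\le c(s+1)/\ell$. By (\ref{eq:BF}) and
(\ref{eq:F}),
\begin{equation}\label{eq:katoB}
  \|\bB\|_{K(Q(y,\lambda(y)/4))}\le\tfrac\pi4+c\delta\le1,
  \qquad y\in Q_2\setminus Z .
\end{equation}

\subsection{The weight}

Up to a null set, $\{\ell<1\}$ is the disjoint union of the convex cells
$C_z:=\{x:|x-z|=\ell(x)<1\}$, $z\in Z$. Each ray from $z$ meets $C_z$ in a
segment. Let $\cO$ be the union of the outer halves of all these segments. In
polar coordinates we find
\begin{equation}\label{eq:cells}
  \int_{\cO}\ell^{-3}=4\pi(\log2)\,\#Z,\qquad
  \int_{\{\ell<1\}}\ell^{-2}\le4\pi\,\#Z .
\end{equation}
On $Q_2$ we define
\[
  W:=\lambda^2|\nabla\oB|
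    +\frac{s+\one_{\cO}}{\ell}\,\one_{\{s<\Lambda,\ \ell<1\}} .
\]

\begin{lemma}\label{lemma:W}
We have $\int_{Q_2}W\lambda^{-2}\le cN$.
\end{lemma}

\begin{proof}
We have $\lambda^{-2}=(1+s)\ell^{-2}$. By (\ref{eq:Z}), (\ref{eq:gradbar}) and
(\ref{eq:cells}), it suffices to bound the integral of
$s\ell^{-3}\one_{\{s<\Lambda\}}$ over the sets $C_z\cap Q_2$. Along a ray in
$C_z$ we have $\ell=r$, the distance to $z$. So almost everywhere
\[
  \frac{\rd}{\rd r}\min\{s,\Lambda\}\ge
  \frac{2s}r\,\one_{\{s<\Lambda\}}-r^2|\nabla\oB| .
\]
The ray meets $C_z\cap Q_2$ in an interval. Integrating over it and then over
the directions, we get
\[
  2\int_{C_z\cap Q_2}s\ell^{-3}\one_{\{s<\Lambda\}}
  \le4\pi\Lambda+\int_{C_z\cap Q_2}|\nabla\oB| .
\]
The sum over $z$ is at most $cN$.
\end{proof}

\begin{lemma}\label{lemma:mass}
Let $\varphi$ be a smooth spinor that vanishes outside $Q_2$, and let
$y\in Q_2\setminus Z$. Then
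\begin{equation}\label{eq:mass}
  \lambda(y)^{-1}\int_{Q(y,\lambda(y)/4)}|\varphi|^2\le c\,\cE,\qquad
  \cE:=\int\big((W+1)|\varphi|^2+|\D\varphi|^2\big).
\end{equation}
\end{lemma}

The proof is given in the next two subsections, according to the size of
$s(y)$.

\subsection{The strong field regime}

Let $s(y)>\Lambda/4$. Put $b:=|\oB(y)|\ge\Lambda/4$, $a:=b^{-1/2}$,
$\nu:=\oB(y)/b$, and
\[
  \eta:=\theta\big(8|\oB-b\nu|/b\big)\big(1-\theta(16s/\Lambda)\big).
\]
By (\ref{eq:F}), $\eta=1$ on $Q^y$. On the set $G:=Q_2\cap\{\eta\ne0\}$ we have
$|\oB-b\nu|\le b/8$ and $s\ge\Lambda/32$. Hence $\ell\ge8a$ on $G$, and
$\lambda$ is comparable to $a$ there. By (\ref{eq:BF}),
\[
  |\bB-b\nu|\le\tfrac18b+\tfrac9{128}b+1+2F\le\tfrac14b+2F
  \qquad\text{on }G .
\]
A ball of radius $a$ that contains a point $x\in G$ lies in $Q^x$. By
(\ref{eq:F}), $2F\one_G$ therefore has Kato norm at most $c\delta\le\e_0$ on
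every ball of radius $a$. Moreover, on $G$,
\[
  |\nabla\eta|\le cb^{-1}|\nabla\oB|
   +c\ell^{-1}\one_{\{\Lambda/32\le s\le\Lambda/16\}}
  \le c\min\{W+1,a^{-1}\},
\]
and so also $a|\nabla\eta|^2\le c(W+1)$. We apply Lemma \ref{lemma:slab} to
$\phi=\eta\varphi$ with $x_0=y$ and $h=\infty$. The right side of
(\ref{eq:slab}) is at most $c\,\cE$, and (\ref{eq:mass}) follows.

\subsection{The weak field regime}

Here we use a version with several centers of the Hardy-Dirac inequality
$\int|x|^{-1}|\phi|^2\le\int|x||\bsigma\cdot\nabla\phi|^2$ from \cite{DELV};
for magnetic versions see \cite{FVV}. The proof is in the Appendix.

\begin{lemma}\label{lemma:hardy}
For a compactly supported Lipschitz spinor $\phi$ and $u:=|\phi|$,
\[
  \int\Big(\ell|\nabla u|^2+\frac{u^2}\ell\Big)\le
  c\int\ell|\D\phi|^2
  +c\int\Big(\ell|\bB|+\frac{\one_{\cO}}\ell+1\Big)u^2 .
\]
The constant does not depend on the finite set $Z$.
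\end{lemma}

We take $\phi:=\theta(s/\Lambda)\varphi$. Where $\phi\ne0$ we have $s<\Lambda$,
and there
\[
  \ell|\nabla\theta(s/\Lambda)|^2+\ell|\bB|+\ell^{-1}\one_{\cO}
  \le c(W+1)+2\ell F
\]
by (\ref{eq:BF}). Cover $Q_2\setminus Z$ by balls $Q(x_i,\ell(x_i)/8)$,
$x_i\in Q_2$, whose doubles have bounded overlap. Lemma \ref{lemma:kato}(a) and
(\ref{eq:F}) give $\int\ell Fu^2\le c\delta\int(\ell|\nabla u|^2+u^2/\ell)$.
For small $\delta$ this term is absorbed on the left side, so
\[
  \int_{\{s\le\Lambda/2\}}\ell^{-1}|\varphi|^2\le c\,\cE .
\]
If $s(y)\le\Lambda/4$, then on $Q^y$ we have $s\le\Lambda/2$ by (\ref{eq:F}),
and $\ell$ is comparable to $\lambda(y)$. This completes the proof of
Lemma \ref{lemma:mass}. \qed

\subsection{Counting the states}

Let $\chi(x):=\theta(|x|/2)$. For $\psi\in\Ran\Pi_1$ put $\varphi:=\chi\psi$ and
$q(\psi):=\int W|\varphi|^2$, so that $\cE\le q(\psi)+c\|\psi\|^2$. Let
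$y\in Q_2\setminus Z$ and $\lambda=\lambda(y)$. By (\ref{eq:katoB}) we can use
Lemma \ref{lemma:kato}(b) on $Q(y,\lambda/4)$. On this ball
$\chi(y)\le\chi+c\lambda$. Together with (\ref{eq:mass}) this gives
\begin{equation}\label{eq:eval}
  |\varphi(y)|^2\le c\lambda^{-3}\int_{Q(y,\lambda/4)}|\varphi|^2
    +c\lambda^{-1}\|\psi\|^2
  \le c\lambda^{-2}\big(q(\psi)+\|\psi\|^2\big).
\end{equation}

We now use the classical argument that bounds a dimension by a supremum norm
estimate (see, e.g., \cite{Li}). In a finite dimensional subspace of
$\Ran\Pi_1$ choose an orthonormal basis $\{\psi_i\}$ that diagonalizes $q$, and
let $q_i:=q(\psi_i)$. Bessel's inequality for the form $q+\|\cdot\|^2$ turns
(\ref{eq:eval}) into
\[
  \sum_i\frac{\chi(y)^2|\psi_i(y)|^2}{1+q_i}\le c\lambda(y)^{-2}.
\]
We multiply by $W$ and integrate. Lemma \ref{lemma:W} gives
$\sum_iq_i/(1+q_i)\le cN$. Since $\chi=1$ on $S$,
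\[
  \sum_i\int_S|\psi_i|^2\le
  \int_S\sum_i\frac{|\psi_i|^2}{1+q_i}+\sum_i\frac{q_i}{1+q_i}
  \le c\int_S\lambda^{-2}+cN .
\]
The subspace was arbitrary, so $\int_S\rho_1$ obeys the same bound. Finally,
\[
  \lambda^{-2}\le\ell^{-2}+|\tB|+F
  \le\ell^{-2}\one_{\{\ell<1\}}+3+2|\bB|+F .
\]
The first term on the right has integral at most $cN$ by (\ref{eq:Z}) and
(\ref{eq:cells}), and $\int_{Q_1}F\le cN$ by (\ref{eq:pot}). This proves
Proposition \ref{prop:ball}. \qed

\section{Localization}\label{sec:cover}

We now prove Proposition \ref{prop:int}. Let $\e\le\frac18$ be a small universal
constant. Let $\Omega$ be the $3/(\e k)$-neighborhood of $S$ and
$f:=\one_\Omega|\nabla\bB|$. We will show that for every $g>0$
\begin{equation}\label{eq:g}
  \int_S\rho_k\le c\int_S(k^3+k|\bB|+g)+cN_g,\qquad N_g:=\int(f-g)_+ .
\end{equation}
This is sufficient. Indeed, $\inf_{g>0}(g|S|+N_g)=\int_0^{|S|}f^*$, and
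replacing $k$ by $3k/\e$ shrinks $\Omega$ to the required neighborhood.

We separate a set on which the field is Lipschitz by means of the centered
Hardy-Littlewood maximal operator ${\cal M}$, as in \cite{AF}. The open set
$U:=\{{\cal M}(f-g)_+>g\}$ has measure $|U|\le cN_g/g$, and ${\cal M}f\le2g$
outside $U$. Integration along segments gives
\begin{equation}\label{eq:good}
  \langle|\bB-\bB(y)|\rangle_{y,r}\le cr{\cal M}f(y)\le cgr
  \qquad\text{if }y\notin U,\ Q(y,r)\subset\Omega .
\end{equation}
Comparing two such means, we get
\begin{equation}\label{eq:lip}
  |\bB(y)-\bB(y')|\le c_0g|y-y'|
  \qquad\text{if }y,y'\notin U,\ Q(y,2|y-y'|)\subset\Omega,
\end{equation}
with $c_0$ independent of $\e$. Define
\[
  \tau(x):=g^{-1/3}+\min_{y\notin U}\big(|x-y|+|\bB(y)|/g\big),\qquad
  R(x):=\min\{k^{-1},\e\tau(x)\}.
\]
The function $R$ is $\e$-Lipschitz and bounded below. Choose a maximal family of
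disjoint balls $Q(x_i,R_i/3)$ with $x_i\in S$ and $R_i:=R(x_i)$. Then the balls
$Q(x_i,R_i)$ cover $S$, and the balls $P_i:=Q(x_i,4R_i)$ have bounded overlap.
All balls used below lie in $\Omega$. Set
\[
  m_i:=\int_{P_i}(f-g)_++g|P_i\cap U|,\qquad\text{so that}\quad
  \sum_im_i\le cN_g .
\]

{\it The comparison fields.} We claim that Proposition \ref{prop:ball} applies
on $P_i$ with a field $\tB$ such that $\int_{P_i}|\nabla\tB|\le cm_i$. If
$Q(x_i,R_i)\subset U$, then $|P_i|\le64|P_i\cap U|$, and we take $\tB=\bB$.

Otherwise pick $y\in Q(x_i,R_i)\setminus U$ and put $\bB_0:=\bB(y)$. From
$R_i\le\e(g^{-1/3}+R_i+|\bB_0|/g)$ we obtain
$gR_i\le4\e(|\bB_0|+R_i^{-2})$. Let $\beta:=(|\bB_0|+R_i^{-2})/40$. If $\e$ is
small, then (\ref{eq:lip}) shows that $|\bB-\bB_0|<\beta$ on $P_i\setminus U$.
We take
\[
  \tB:=\bB-\theta\big(|\bB-\bB_0|/2\beta\big)(\bB-\bB_0).
\]
This equals $\bB_0$ where $|\bB-\bB_0|\le\beta$, so $|\nabla\tB|\le cf\one_U$ on
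$P_i$. Where $\tB\ne\bB$ we have $|\tB|\ge|\bB_0|-2\beta$, and hence
$|\bB-\tB|\le2\beta\le\frac1{16}|\tB|+R_i^{-2}$. The claim follows. As
$k\le1/R_i$, we conclude that
\begin{equation}\label{eq:sumballs}
  \int_S\rho_k\le c\sum_i\int_{S\cap P_i}(R_i^{-3}+R_i^{-1}|\bB|)+cN_g .
\end{equation}

{\it The volume terms.} If $R_i=1/k$, the integrand is $k^3+k|\bB|$. Otherwise
$R_i=\e\tau(x_i)$. Then $R_i^{-3}\le cg$, and there is $y\notin U$ with
$|x_i-y|+|\bB(y)|/g\le R_i/\e$. By (\ref{eq:good}) with $r=2R_i/\e$, the mean of
$|\bB|$ over $P_i$ is at most $cgR_i$. Using (\ref{eq:pot}) and
$f\le g+(f-g)_+$, we get
\[
  |\bB(x)|\le cgR_i+c\int_{P_i}\frac{(f(w)-g)_+}{|x-w|^2}\,\rd w,
  \qquad x\in P_i .
\]
Hence $\int_{S\cap P_i}R_i^{-1}|\bB|\le cg|S\cap P_i|+cm_i$. Inserting this into
(\ref{eq:sumballs}) gives (\ref{eq:g}). \qed

\section{Proof of the optimality}\label{sec:ex}

Both parts of Theorem \ref{thm:sharp} use an approximate zero mode carried by a
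long closed flux tube. As in \cite{LY}, the vector potential is fitted to a
given spinor.

Fix a smooth simple closed curve in the plane $x_2=0$ that meets $Q(0,2)$
exactly in the diameter along the $x_3$-axis, traversed upwards. Dilate it by a
large factor $r$, and let $x_0(s)$ be the arclength parametrization of the
result. Write its tangent and normal as
\[
  T=(\sin\omega,0,\cos\omega),\qquad T^\perp=(\cos\omega,0,-\sin\omega).
\]
The curvature $\kappa:=\omega'$ satisfies $|\partial_s^m\kappa|\le cr^{-1-m}$
for $m\le2$. In the tube $|y|\le\sqrt r$ we use the coordinates
$x=x_0(s)+y_1T^\perp+y_2{\bf e}_2$, with Jacobian $J:=1-\kappa y_1$. Define
\begin{gather*}
  \bA_1:=-y_2T^\perp+\frac\kappa{2J}({\bf e}_2-T),\qquad
  {\cal U}:=e^{i\omega(1-\sigma^2)/2},\\
  \psi:={\cal U}\binom0w,\qquad w:=e^{-|y|^2/4+iy_1y_2/2}.
\end{gather*}
The unitary matrix ${\cal U}$ is single valued, because $\omega$ changes by
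$\pm2\pi$ around the curve. Conjugation by ${\cal U}$ maps
$\sigma^1,\sigma^2,\sigma^3$ to
$\bsigma\cdot T^\perp,\sigma^2,\bsigma\cdot T$. Therefore
\[
  {\cal U}^*\bsigma\cdot(-i\nabla+\bA_1)\,{\cal U}
  =\sigma^1(-i\partial_{y_1}-y_2)-i\sigma^2\partial_{y_2}
  -\frac iJ\sigma^3\partial_s+\frac\kappa{2J}\sigma^2(1+\sigma^3).
\]
Since $(-i\partial_{y_1}-y_2-\partial_{y_2})w=0$, we have
$\bsigma\cdot(-i\nabla+\bA_1)\psi=0$. Let $\Psi$ be the normalized multiple of
$\theta(|y|/r^{1/4})\psi$. For every vector potential that equals $\bA_1$ on
$\{|y|\le r^{1/4}\}$ we have
\begin{equation}\label{eq:trial}
  \|\D\Psi\|^2\le ce^{-\sqrt r/8},\qquad\int_{Q(0,1)}|\Psi|^2\ge\frac1{cr}.
\end{equation}

Let $\zeta:=\theta(2\log|y|/\log r)$ for $|y|\ge1$, and $\zeta:=1$ for $|y|<1$.
Thus $\zeta=1$ for $|y|\le r^{1/4}$, and $\zeta$ extends by zero outside the
tube. For $m=1,2$ we have $|\nabla^m\zeta|\le c|y|^{-m}/\log r$. With either
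$\bA_0=-x_2{\bf e}_1$ or $\bA_0=0$ we set
\[
  \bA^{(r)}:=\bA_0+\zeta(\bA_1-\bA_0).
\]
In the tube, $\bA_1-\bA_0$ and its first and second derivatives are bounded by
$c(|y|+1)$, $c$ and $c/r$, respectively. So the field of $\bA^{(r)}$ satisfies
\begin{equation}\label{eq:tube}
  |\bB^{(r)}|\le c,\qquad
  |\nabla\bB^{(r)}|\le\frac{c\,\one_{\{r^{1/4}\le|y|\le\sqrt r\}}}{|y|\log r}
  +\frac cr\one_{\{|y|\le\sqrt r\}} .
\end{equation}

{\it Proof of (a).} Take $\bA_0=-x_2{\bf e}_1$. Along the straight piece
$\bA_1=\bA_0$, so $\bB^{(r)}={\bf e}_3$ on $Q(0,r)$. By (\ref{eq:tube}),
$\int|\nabla\bB^{(r)}|^2\le cr/\log r$. Hence
$M_p\le M_2\le cr^{-1}(\log r)^{-1/2}$ on $Q(0,1)$. Let
$V:=r^{-4}\one_{Q(0,1)}$. By (\ref{eq:trial}), the left side of (\ref{eq:MLT})
is at least $r^{-5}/c$. The right side is $O(r^{-6}+r^{-5}(\log r)^{-1/2})$,
which is smaller for large $r$. \qed

\medskip
{\it Proof of (b).} Take $\bA_0=0$. For all large integers $m$ let
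$h_m:=e^{-m^2}$, $r_m:=m^6$ and $t_m:=h_m^{-2-\alpha}$, and choose mutually
disjoint cubes $K_m\subset Q(0,1)$ of side $2^{-m}$. In $K_m$ we place
\[
  N_m\ge c^{-1}(2^mh_mr_m)^{-3}=t_m^{3/(2+\alpha)-o(1)}
\]
translates of $h_m^{1+\alpha}\bA^{(r_m)}(x/h_m)$, supported in disjoint balls.
Let $\bA$ be the sum of all these potentials; the sum converges in $C^1$. The
field of one of them is a translate of $h_m^\alpha\bB^{(r_m)}(x/h_m)$, whose
$C^\alpha$ norm is bounded uniformly by (\ref{eq:tube}). The supports are
disjoint, so $\bB\in C^\alpha$.

On $K_m$ the potential $t_m\bA$ consists of translates of
$h_m^{-1}\bA^{(r_m)}(x/h_m)$. The corresponding rescaled copies of $\Psi$ are
$N_m$ orthonormal spinors supported in $K_m$. By (\ref{eq:trial}), each has
kinetic energy at most $ch_m^{-2}e^{-m^3/8}$, which tends to zero. Hence
$\sum_j|e_j(H_{t_m})|\ge N_m/2$ for large $m$. \qed

\appendix
\section{Proofs of the technical lemmas}

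\subsection{Proof of Lemma \ref{lemma:smooth}}

The operators $\D_\e$ converge to $\D$ on the common core $C_0^\infty$, hence in
the strong resolvent sense. So $T_\e:=\theta(|\D_\e|/2k)$ satisfies
$T_\e\psi_i\to\psi_i$ in $L^2$ for an orthonormal basis $\{\psi_i\}$ of
$\Ran\Pi_k$. Along a diagonal subsequence the convergence holds almost
everywhere for all $i$. The operator $T_\e$ is a contraction with range in
$\Ran\Pi^\e_{2k}$, so $\sum_i|T_\e\psi_i|^2\le\rho^\e_{2k}$ by Bessel's
inequality. Fatou's lemma for the sum over $i$ finishes the proof. \qed

\subsection{Proof of Lemma \ref{lemma:kato}}

(a) Let $G:=|F|\one_Q$. Schur's test with the function $G^{1/2}$ gives
$\|G^{1/2}(-\Delta)^{-1}G^{1/2}\|\le\|F\|_{K(Q)}/4\pi$. Thus
$4\pi\int Gv^2\le\|F\|_{K(Q)}\int|\nabla v|^2$ for $v\in H^1$. Take
$v(x)=\theta(|x-y|/2r)u(x)$.

(b) By Kato's inequality, $u:=|\psi|$ satisfies
$-\Delta u\le|\bB|u+|\D^2\psi|$. Let $d(z):=r-|z-y|$, let $z\in Q$ maximize
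$d^{3/2}u$, and put $s:=d(z)/2$. Then $u\le2^{3/2}u(z)$ on $Q(z,s)$. The mean
value inequality gives
\begin{align*}
  u(z)&\le\langle u\rangle_{z,s}
    +\int_{Q(z,s)}\frac{|\bB|u+|\D^2\psi|}{4\pi|w-z|}\,\rd w\\
  &\le cs^{-3/2}\|u\|_{L^2(Q)}+\tfrac12u(z)+cs^{1/2}k^2\|\psi\| .
\end{align*}
Hence $r^{3/2}u(y)\le d(z)^{3/2}u(z)\le c\|u\|_{L^2(Q)}+cr^2k^2\|\psi\|$. \qed

\subsection{Proof of Lemma \ref{lemma:hardy}}

An integration by parts gives the weighted Lichnerowicz formula
\[
  \int\ell|\D\phi|^2=\int\ell|\bD\phi|^2+\int\ell\,\bB\cdot\bj[\phi]
  +\int\phi^*\bsigma\cdot(\nabla\ell\times\bD)\phi ,
\]
first for smooth $\phi$ and then by approximation in $H^1$. The last integrand
vanishes almost everywhere on $\{\ell=1\}$. On $C_z$ the vector $\nabla\ell$ is
the radial unit vector, so only the two tangential components $\bD'\phi$ enter.
The modulus of the integrand is at most
$\sqrt2\,u|\bD'\phi|\le\frac9{10}\ell|\bD'\phi|^2+\frac59u^2/\ell$. By the
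diamagnetic inequality,
\begin{equation}\label{eq:A1}
  \int\ell\big(|\D\phi|^2+|\bB|u^2\big)\ge\frac1{10}\int\ell|\nabla u|^2
  +\int_{\{\ell<1\}}\Big(\frac9{10}\ell(\partial_ru)^2
  -\frac59\frac{u^2}\ell\Big),
\end{equation}
where $\partial_r$ is the radial derivative in each cell.

Consider a ray that meets its cell in a segment of length $R$. For $t\le R$ we
expand $\int_0^tr(r\partial_ru+u)^2\rd r\ge0$ and find
\[
  \int_0^tru^2\,\rd r\le\int_0^Rr^3(\partial_ru)^2\rd r+t^2u(t)^2 .
\]
Averaging over $t\in[R/2,R]$ yields
\[
  \int_0^Rru^2\,\rd r\le\int_0^Rr^3(\partial_ru)^2\rd r
  +3\int_{R/2}^Rru^2\,\rd r .
\]
We integrate over the directions and sum over the cells:
\[
  \int_{\{\ell<1\}}\frac{u^2}\ell\le\int_{\{\ell<1\}}\ell(\partial_ru)^2
  +3\int_{\cO}\frac{u^2}\ell .
\]
Since $\frac9{10}>\frac59$, and $u^2/\ell=u^2$ on $\{\ell=1\}$, the lemma
follows from (\ref{eq:A1}). \qed

\end{document}
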